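\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[round]{natbib}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\Hi{\mathcal{H}}
\def\A{\mathbf{A}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Dimension-free stability and perturbation of categorical time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study systems of $N$ categorical time series with infinite memory and exogenous covariates. We show that Dobrushin's contraction condition can be replaced by a bound on the operator norm of a matrix of signed influences. This gives uniqueness, ergodicity, perturbation bounds, concentration inequalities and conditional $\rho$-mixing. The constants do not depend on $N$, and the lag coefficients need only be summable. For logistic autoregressions in which each unit interacts weakly with many others, we find the exact stability condition. Up to an explicit error, a variance inequality holds for all covariate paths if and only if the deterministic skeleton of the model is a Lipschitz function of its input. This principle is false for strong interactions, where we locate the critical operator norm between $0.6$ and $0.96$.
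\end{abstract}

\section{Introduction}

Categorical data often come as many series that influence each other, such as recession indicators of several economies, signs of price changes, or spike trains of neurons. For $N$ series with values in a finite set $E$ and a covariate process $X=(X_t)_{t\in\Z}$, a general model is
\begin{equation}\label{model}
\P\left(Y_t=w\mid Y_{t-1}^-,X\right)=\prod_{k=1}^Nq_k\left(w_k\mid Y_{t-1}^-,X_t^-\right),\qquad w\in E^N,
\end{equation}
where $x_t^-=(x_t,x_{t-1},\ldots)$. For $N=1$ this is the chain with complete connections and strictly exogenous covariates of \citet{Tr20}. The basic example is the logistic autoregression, for which $E=\{-1,1\}$ and
\begin{equation}\label{logit}
\E\left(Y_{t,k}\mid Y_{t-1}^-,X\right)=\tanh\lambda_{t,k},\qquad \lambda_t=\sum_{m\geq1}A_mY_{t-m}+X_t.
\end{equation}
It includes the linear observation-driven logistic models. For a linear vector autoregression, stability can be read from the transfer function $A(z)=\sum_mA_mz^m$, and high-dimensional inference relies on this fact \citep{BM}. Our aim is to obtain such a theory for (\ref{model}) and (\ref{logit}).

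Two kinds of conditions are available. The first kind restricts the length of the memory. Building on \citet{BFG} and \citet{FT}, \citet{Tr20,Tr23} assumes summable variations, which for (\ref{logit}) means $\sum_mm\Vert A_m\Vert<\infty$. Without covariates, square summable variations are enough \citep{JO}. See \citet{BCJO} for a refinement, and \citet{BHS} for the optimality of the exponent. These arguments couple all the coordinates at once, so their constants typically grow exponentially with $N$.

The second kind, of Dobrushin type, restricts the strength of the interactions. See \citet{FM}, \citet{DT} and \citet{CGT}. Each influence is replaced by its largest absolute value, and the results are added. Cancellations and negative feedback are then lost. If $A_1$ is a multiple of an orthogonal matrix with entries $\pm N^{-1/2}$, the loss is a factor $\sqrt N$.

With additive Gaussian noise, contraction in the Euclidean norm is enough \citep{DGW}. That argument does not extend to categorical responses, because two binary variables whose means differ by $\delta$ are at $L^2$ distance at least of order $\sqrt\delta$. We therefore do not couple paths. We remove one observation at a time by a change of measure, and control the sum of the resulting likelihood ratios with a martingale inequality.

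Theorems \ref{general} and \ref{stat} give the resulting criterion for arbitrary kernels. To describe our results for (\ref{logit}), put $\Vert A\Vert=\sup_{|z|\leq1}\Vert A(z)\Vert$. Let $\kappa\leq\Vert A\Vert$ be the largest Euclidean norm of the coefficients entering or leaving one unit.
\begin{itemize}
\item If $\Vert A\Vert\leq0.6$ and $\sum_m\Vert A_m\Vert<\infty$, there is a unique solution for every stationary ergodic $X$. Given $X$, it satisfies variance, concentration, perturbation and $\rho$-mixing bounds with constants free of $N$.
\item When $\kappa$ is small, we obtain the exact condition for every network. Let $K$ be the best constant in the variance inequality over all covariate paths. Let $S$ be the stability constant, defined in (\ref{defS}), of the deterministic skeleton $\mu_t=\tanh(\sum_mA_m\mu_{t-m}+x_t)$. Theorem \ref{exact} shows that
$$\left|\frac1K-\frac1S\right|\leq7(1+\Vert A\Vert)\sqrt\kappa,$$
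and that all the properties above hold as soon as $1/S>3(1+\Vert A\Vert)\kappa$.
\item When $\kappa$ is not small, the skeleton can be misleading. There are networks with $\Vert A\Vert\leq 0.96$, hence $S\leq25$, for which $K\to\infty$ with $N$.
\end{itemize}

The closest results we know concern Gibbs measures. \citet{Wu} and \citet{Mar} use spectral bounds on Dobrushin's nonnegative matrix. Signed spectral conditions for Ising models are due to \citet{BB} and \citet{EKZ}. \citet{AJKPV} treat general Hamiltonians on the hypercube whose Hessian has a small enough operator norm. Their theorem can be applied to the law of a path of (\ref{logit}) when $\Vert A\Vert$ is below some absolute constant, but it does not locate the threshold. Our criterion involves only first differences of the transition kernel and needs no reversibility. Removing one variable is the idea of the cavity method \citep{MPV}, and the use of skeletons in time series goes back to \citet{CT}.

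Section \ref{s2} contains the general inequalities and Section \ref{s3} constructs stationary solutions. Section \ref{s4} treats generalized linear models and proves the exact condition. Dependence properties are given in Section \ref{s5} and statistical perspectives in Section \ref{s6}. An operator lemma is proved in the Appendix.

\section{Perturbation of chains under a spectral condition}\label{s2}

We write $|\cdot|$ for Euclidean norms, and $\Vert\cdot\Vert$ for $L^2(\P)$ norms and operator norms. For probabilities $p,p'$ on $E$, we set $h(p,p')=|\sqrt p-\sqrt{p'}|$.

\subsection{The general inequalities}

Fix a horizon $n$. A site is a pair $i=(t,k)$ with $1\leq t\leq n$ and $1\leq k\leq N$. We put $t(i)=t$ and denote by $I_t$ the set of sites of time $t$. Let $Y=(Y_i)_i$ have distribution $\prod_iq_i(y_i\mid y)$, where $q_i(\cdot\mid y)$ is a positive probability on $E$ depending only on the coordinates of $y$ before time $t(i)$. Covariates and initial values are absorbed in the $q_i$.

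For $t(j)<t(i)$, choose a probability $q_i^j(\cdot\mid y)$ depending on the same coordinates, \emph{except} $y_j$. For a real vector $c=(c_j)_j$, put
$$Q_i(c,y)=\sum_{a\in E}\frac1{q_i(a\mid y)}\Big(\sum_{j:\,t(j)<t(i)}c_j\big[q_i^j(a\mid y)-q_i(a\mid y)\big]\Big)^2.$$
Let $\delta_j$ be the unit vector at site $j$. The following assumptions are required for all $y$.
\begin{description}
\item[A1] For all $j$, $\prod_i\left(1+Q_i(\delta_j,y)\right)\leq\Lambda^2$.
\item[A2] There is a summable nonnegative sequence $(b_m)_{m\geq1}$ such that $\sum_{i\in I_t}Q_i(c,y)\leq b_{t-s}^2|c|^2$ whenever $s<t$ and $c$ is supported on $I_s$.
\item[A3] For all $c$, $\sum_iQ_i(c,y)\leq\gamma^2|c|^2$, where $0\leq\gamma\Lambda<1$.
\end{description}

We will also use a weaker form of {\bf A3}. Order the sites lexicographically. Let $\F_i$ and $\F_{i-}$ be generated by the variables up to $i$ and strictly before $i$. The space $\Hi$ of centered functions of $Y$ is the orthogonal sum of the spaces $\Hi_i$ of $\F_i$-measurable variables that are centered given $\F_{i-}$. We write $g_i$ for the component of $g$ in $\Hi_i$, and $P_tg=\sum_{i\in I_t}g_i$. Define
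$$L_j=\prod_{i:\,t(i)>t(j)}\frac{q_i^j(Y_i\mid Y)}{q_i(Y_i\mid Y)},\qquad \W g=\sum_jg_j(L_j-1).$$
\begin{description}
\item[A3'] We have $\Vert g\Vert\leq R\Vert g+\W g\Vert$ for all $g\in\Hi$. The same holds for every chain obtained by fixing the values up to some time $s$.
\end{description}

Given a function $f$ of $y$, let $f^j$ be any function that does not depend on $y_j$. We take $f^j=f$ when $f$ itself does not depend on $y_j$. Put
$$G_t(f)=\max_y\Big(\sum_{j\in I_t}\big(f(y)-f^j(y)\big)^2\Big)^{1/2}.$$

\begin{theo}\label{general}
Under {\bf A1}, Assumption {\bf A3} implies {\bf A3'} with $R=(1-\gamma\Lambda)^{-1}$. Under {\bf A1}, {\bf A2} and {\bf A3'}, there is a summable sequence $(b_m^*)_{m\geq0}$, depending only on $\Lambda$, $R$ and $(b_m)$, for which the following holds. Set $H_s=\sum_{t\geq s}b^*_{t-s}G_t(f)$.
\begin{enumerate}
\item $\Var f\leq R^2\Lambda^2\sum_j\E(f-f^j)^2$.
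\item If $m\geq1$, $g$ depends on times $\leq s$ and $f$ on times $\geq s+m$, then
$$|\Cov(f,g)|\leq\Big(\sum_{k\geq m}b_k^*\Big)\sqrt{\Var f\,\Var g}.$$
\item For $u>0$,
$$\P(f-\E f\geq u)\leq\exp\Big(-\min\Big\{\frac{u^2}{4\sum_sH_s^2},\frac u{2\max_sH_s}\Big\}\Big).$$
\item Let $\overline\E$ be the expectation for any other kernels $\overline q_i$, on which {\bf A1}--{\bf A3'} are not imposed. Then
$$|\overline\E f-\E f|\leq\pi\sum_sH_s\,\overline\E\Delta_s,\qquad \Delta_s^2=\sum_{i\in I_s}h^2\big(q_i(\cdot\mid Y),\overline q_i(\cdot\mid Y)\big).$$
\end{enumerate}
If $b_m=O(m^{-\alpha})$ with $\alpha>1$, then $b_m^*=O(m^{-\alpha})$. If $b_m$ decays geometrically, so does $b_m^*$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item In {\bf A3}, the influences are added with their signs, and the supremum over $y$ is taken after the operator norm. The sum of the $b_m$ may be arbitrarily large. The constant in point 1 does not involve it.
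\item The first inequality in {\bf A3} gives {\bf A1} with $\Lambda=e^{\gamma^2/2}$. Hence $\gamma\leq3/4$ is always sufficient.
\item Point 4 is the counterpart of Lemma 1 in \citet{Tr20}, and $b^*$ plays the same role as in that lemma.
\end{enumerate}

\subsection{Removing one observation}

Put $w_{ij}=q_i^j(Y_i\mid Y)/q_i(Y_i\mid Y)-1$ if $t(j)<t(i)$, and $w_{ij}=0$ otherwise. Then $w_{ij}\in\Hi_i$. Moreover
$$L_{j,i-}:=\prod_{l<i}(1+w_{lj})=\E(L_j\mid\F_{i-}),\qquad L_j-1=\sum_iL_{j,i-}w_{ij}.$$

\begin{lem}\label{key}
Assume {\bf A1}.
\begin{enumerate}
\item For each $j$, let $c_j$ be a function of the variables up to time $t(j)$. The component of $\sum_jc_j(L_j-1)$ in $\Hi_i$ is $Z_i=\sum_jc_jL_{j,i-}w_{ij}$, and
$$\E Z_i^2\leq\E Q_i\big((c_jL_j)_j,Y\big),\qquad \E(c_j^2L_j^2)\leq\Lambda^2\E c_j^2.$$
\item For all $f$ and $t$, $\Vert P_t(I+\W^*)(f-\E f)\Vert^2\leq\Lambda^2\sum_{j\in I_t}\E(f-f^j)^2$.
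\end{enumerate}
\end{lem}

\paragraph{Proof of Lemma \ref{key}}
\begin{enumerate}
\item If $t(j)<t(i)$, then $c_jL_{j,i-}=\E(c_jL_j\mid\F_{i-})$. Hence $Z_i\in\Hi_i$ and $\E(Z_i^2\mid\F_{i-})=Q_i((c_jL_{j,i-})_j,Y)$. The quadratic form $Q_i(\cdot,Y)$ is convex and $\F_{i-}$-measurable, and it involves only these $j$. The first bound is therefore the conditional Jensen inequality.

Next, $\E((1+w_{ij})^2\mid\F_{i-})=1+Q_i(\delta_j,Y)$. So $L_j^2/\prod_i(1+Q_i(\delta_j,Y))$ has mean one given the variables up to time $t(j)$, and {\bf A1} gives the second bound.

\item We claim that $\E(f^jg_jL_j)=0$ for $g_j\in\Hi_j$. Multiplying the distribution of $Y$ by $L_j$ replaces $q_i$ by $q_i^j$ at all times after $t(j)$. The only factors that still depend on $y_j$ are $q_j(y_j\mid y)$ and $g_j$, and their product sums to zero over $y_j$. This proves the claim. Thus, for $g=P_tg$,
$$\E\big[(f-\E f)(g+\W g)\big]=\sum_{j\in I_t}\E\big[(f-f^j)g_jL_j\big]\leq\Lambda\Vert g\Vert\Big(\sum_{j\in I_t}\E(f-f^j)^2\Big)^{1/2}.\quad\square$$
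\end{enumerate}

\paragraph{Proof of Theorem \ref{general}}
Apply the first part of Lemma \ref{key} with $c_j=g_j$. Under {\bf A3} it gives $\Vert\W\Vert\leq\gamma\Lambda$. Since {\bf A1} and {\bf A3} are preserved when the first values are fixed, {\bf A3'} follows.

Under {\bf A2}, the same lemma gives $\Vert P_t\W P_s\Vert\leq\beta_{t-s}$, where $\beta_m=\Lambda b_m$ for $m\geq1$ and $\beta_m=0$ for $m\leq0$. The space $\Hi$ is finite dimensional, so $\Vert(I+\W^*)^{-1}\Vert\leq R$. Lemma \ref{wiener} in the Appendix then gives a summable sequence $(r_m)_{m\geq0}$ such that
\begin{equation}\label{decay}
\Vert P_s(I+\W^*)^{-1}P_t\Vert\leq r_{t-s},\qquad s\leq t,
\end{equation}
and these blocks vanish for $s>t$. We set $b_0^*=\Lambda$ and $b_m^*=\Lambda(\beta*r)_m$ for $m\geq1$. The rates for $b^*$ follow from those in Lemma \ref{wiener}. Put $v=f-\E f$.

\begin{enumerate}
\item Write $\Vert v\Vert\leq R\Vert(I+\W^*)v\Vert$ and use the second part of Lemma \ref{key}.

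\item Let $\Pi=\sum_{t<s+m}P_t$. By Lemma \ref{key}, $\Pi(I+\W^*)v=0$. Since $\W^*$ preserves the range of $\Pi$,
$$\Pi v=-(I+\W^*)^{-1}\Pi\W^*(I-\Pi)v.$$
By (\ref{decay}) and $\Lambda\geq1$, we get $\Vert P_uv\Vert\leq\sum_{t\geq s+m}b^*_{t-u}\Vert P_tv\Vert$ for $u\leq s$. Young's inequality gives $\Vert\sum_{u\leq s}P_uv\Vert\leq\Vert v\Vert\sum_{k\geq m}b_k^*$, which is the claim.

\item We first prove a pointwise gradient bound. Fix $s$, and let $\E_s$ be the expectation given the variables up to time $s$. Put $f_s=\E_sf$ and, for $j\in I_s$, $f_s^j=\E_s(f^jL_j)$. Then $f_s^j$ does not depend on $y_j$. We claim that everywhere
\begin{equation}\label{pointwise}
\sum_{j\in I_s}(f_s-f_s^j)^2\leq H_s^2.
\end{equation}
For a deterministic unit vector $c$ supported on $I_s$,
$$\sum_jc_j(f_s-f_s^j)=\sum_jc_j\E_s\big[(f-f^j)L_j\big]-\E_s\Big[f\sum_jc_j(L_j-1)\Big].$$
The first part of Lemma \ref{key} also holds under $\E_s$, as one sees by multiplying the $c_j$ by an indicator. So the first term is at most $\Lambda G_s(f)$. The second is at most $\sum_{t>s}\beta_{t-s}D_t$, where $D_t^2=\E_s(P_tv)^2$. Now apply (\ref{decay}) and Lemma \ref{key} to the chain whose values are fixed up to time $s$. This gives $D_t\leq\Lambda\sum_{u\geq t}r_{u-t}G_u(f)$, and (\ref{pointwise}) follows.

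Under $\E_{s-1}$, the variables $Y_j$, $j\in I_s$, are independent. For independent variables, Theorem 6.6 of \citet{BLM} states that
$$\mathrm{Ent}(e^{\theta f_s})\leq\sum_{j\in I_s}\E_{s-1}\big[e^{\theta f_s}\psi\big(-\theta(f_s-f_s^j)\big)\big],\qquad\psi(x)=e^x-1-x.$$
Since $\psi(x)\leq x^2$ for $|x|\leq1$, the right side is at most $\theta^2H_s^2\E_{s-1}e^{\theta f_s}$ when $0\leq\theta H_s\leq1$. Integrating this differential inequality (Herbst's argument) gives $\E_{s-1}e^{\theta(f_s-f_{s-1})}\leq e^{\theta^2H_s^2}$. We iterate over $s$ and apply Chernoff's bound.

\item We have $\overline\E f-\E f=\sum_s\overline\E(f_s-f_{s-1})$. Fix the values before time $s$. For $0\leq\theta\leq1$, let $\varphi(\theta)$ be the mean of $f_s$ under the product over $I_s$ of the measures $q_i^\theta=(1-\theta)q_i+\theta\overline q_i$. Then $\varphi(0)=f_{s-1}$, and we must bound $\varphi(1)-\varphi(0)$.

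The derivative $\varphi'(\theta)$ is the covariance of $f_s$ with $\sum_{i\in I_s}(\overline q_i-q_i)/q_i^\theta$. By the Efron--Stein inequality and (\ref{pointwise}), the variance of $f_s$ is at most $H_s^2$. The second variable has variance at most $\Delta_s^2/(\theta(1-\theta))$, because $(\sqrt{q_i}+\sqrt{\overline q_i})^2\leq q_i^\theta/(\theta(1-\theta))$. Finally $\int_0^1(\theta(1-\theta))^{-1/2}d\theta=\pi$. $\square$
\end{enumerate}

\section{Stationary models with covariates}\label{s3}

\subsection{Existence, uniqueness and perturbation}

We return to (\ref{model}). The covariates take values in a Polish space, and their paths belong almost surely to a shift-invariant set $\mathcal D$.
\begin{description}
\item[S1] The process $X$ is stationary and ergodic. The kernels $q_k$ are measurable. For $x\in\mathcal D$, the maps $y\mapsto q_k(a\mid y,x_0^-)$ are positive and continuous for the product topology.
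\item[S2] For every $x\in\mathcal D$, every initial past and every $n$, the chain on the times $1,\ldots,n$ satisfies {\bf A1}, {\bf A2} and {\bf A3'} with the same $\Lambda$, $(b_m)$ and $R$.
\end{description}
Let $e_m(x_0^-)^2$ be the supremum of $\sum_kh^2(q_k(\cdot\mid y,x_0^-),q_k(\cdot\mid y',x_0^-))$ over pasts $y,y'$ whose $m$ most recent values agree. By {\bf S1}, $e_m$ decreases to $0$ pointwise, and $e_m^2\leq2N$.

\begin{theo}\label{stat}
Assume {\bf S1} and {\bf S2}.
\begin{enumerate}
\item Equation (\ref{model}), for $t\in\Z$, has a unique solution in distribution. The process $(Y_t,X_t)_{t\in\Z}$ is stationary and ergodic, and the law of $Y_t^-$ given $X$ depends only on $X_t^-$.
\item Let $(\overline Y,X)$ be a stationary solution of (\ref{model}) for arbitrary kernels $\overline q_k$. Let $W_n$ be the Wasserstein distance between the laws of $(Y_1,\ldots,Y_n)$ and $(\overline Y_1,\ldots,\overline Y_n)$ given $X$, the cost being the proportion of the $nN$ sites that differ. Then
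$$\E W_n\leq\pi\Big(\sum_mb_m^*\Big)\,\E\Big[\Big(\frac1N\sum_kh^2\big(q_k(\cdot\mid\overline Y_{-1}^-,X_0^-),\overline q_k(\cdot\mid\overline Y_{-1}^-,X_0^-)\big)\Big)^{1/2}\Big].$$
\end{enumerate}
\end{theo}

\paragraph{Proof of Theorem \ref{stat}}
\begin{enumerate}
\item Let $\E_{t_0,x,z}$ refer to the chain with covariate path $x$ and $Y_{t_0}^-=z$. Let $f$ depend on finitely many times, all larger than $t_0$. Two initial pasts define two families of kernels, so point 4 of Theorem \ref{general} gives
\begin{equation}\label{forget}
\sup_{z,z'}|\E_{t_0,x,z}f-\E_{t_0,x,z'}f|\leq\pi\sum_{s>t_0}H_s\,e_{s-t_0-1}(x_s^-).
\end{equation}
Take $x=X$. Since $\sum_{s\in\Z}H_s<\infty$, the right side tends to $0$ in $L^1$ as $t_0\to-\infty$. The intervals $[\inf_z\E_{t_0,X,z}f,\sup_z\E_{t_0,X,z}f]$ are nested, so they shrink to a point almost surely.

These limits define a probability $\nu_X$ on paths, which satisfies (\ref{model}) by continuity of the kernels. For any solution and any such $t_0$, $\E(f\mid X)$ is an average of the $\E_{t_0,X,z}f$. Its conditional law is therefore $\nu_X$. The construction commutes with the shift, and the law up to time $t$ uses only $X_t^-$. This gives stationarity and the last assertion.

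Points 1--3 of Theorem \ref{general} pass to $\nu_X$. Let $f,g$ be cylinder functions of $Y$, let $F,G$ be bounded functions of $X$, and let $\tau$ be the shift. By point 2,
$$\E\big[fF\cdot(gG)\circ\tau^n\big]-\E\big[\nu_X(f)F\cdot(\nu_X(g)G)\circ\tau^n\big]\longrightarrow0.$$
The Ces\`aro limit of the second term is $\E(fF)\E(gG)$ because $X$ is ergodic. Hence $(Y,X)$ is ergodic.

\item Let $f$ be $1$-Lipschitz for the given cost, and define $f^j$ by fixing $y_j$. Then $G_t(f)\leq1/(n\sqrt N)$ for $1\leq t\leq n$. So the $H_s$ are bounded by numbers that do not depend on $f$ and whose sum is $N^{-1/2}\sum_mb_m^*$. Start both chains from $\overline Y_{t_0}^-$ and apply point 4 of Theorem \ref{general}. We average over $\overline Y_{t_0}^-$ given $X$, let $t_0\to-\infty$, and conclude by Kantorovich duality and stationarity. $\square$
\end{enumerate}

\subsection{A complement in fixed dimension}

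\citet{Tr20} leaves open whether his bound on the variations must be uniform in the covariates. It need not be, as the absolute continuity method of \citet{JO} shows. The next result requires no bound on the strength of the interactions, and it is not used later.

\begin{prop}\label{nonunif}
Let $N=1$ and assume {\bf S1}. If $\sum_{m\geq0}e_m(X_m^-)^2<\infty$ a.s., the conclusions of point 1 of Theorem \ref{stat} hold.
\end{prop}

\paragraph{Proof of Proposition \ref{nonunif}}
For a fixed covariate path, solutions exist by compactness. Positivity and continuity give $e_0^2<2$. So $\theta_t=\prod_m(1-e_m(X_{t+m}^-)^2/2)$ is a positive stationary sequence.

The laws of $(Y_s)_{s\geq t}$ started from any two pasts have Hellinger affinity at least $\theta_t$. By concavity, so do the laws of $(Y_s)_{s\geq t}$ under any two solutions. Letting $t\to-\infty$, any two solutions have affinity at least $\limsup\theta_t>0$.

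Suppose that $\nu\neq\nu'$ are solutions. They have the same conditional laws given $Y_t^-$, so $d\nu/d(\nu+\nu')$ is a function of $Y_t^-$ for every $t$. The normalized positive and negative parts of $\nu-\nu'$ are then mutually singular solutions, a contradiction.

The unique solution is the limit of the chains started from a fixed past. This gives measurability, stationarity and the dependence on $X_t^-$. Finally, an invariant event is a.s.\ a function of $(Y_t^-,X_t^-)$ for every $t$. If it has positive probability, conditioning on it gives a solution with the same law of $X$. By uniqueness it has probability one. $\square$

\section{Examples and the exact stability condition}\label{s4}

\subsection{Generalized linear autoregressions}

Code the categories by a map $\chi:E\to\R^d$ with $|\chi|\leq1$, applied coordinatewise. Consider the model
\begin{equation}\label{glm}
q_k(\cdot\mid Y_{t-1}^-,X_t^-)=p(\cdot\mid\lambda_{t,k}),\qquad\lambda_t=\sum_{m\geq1}A_m\chi(Y_{t-m})+X_t\in\R^{Nd}.
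\end{equation}
Here $X_t$ stands for the whole contribution of the covariates, and we always assume $\sum_m\Vert A_m\Vert<\infty$.

For sites $i,j$, let $A_{ij}$ be the $d\times d$ coefficient of $\chi(Y_j)$ in $\lambda_i$. On any horizon, the block Toeplitz matrix $\A=(A_{ij})$ has norm at most $\Vert A\Vert=\sup_{|z|\leq1}\Vert A(z)\Vert$. Let $\kappa^2$ be the supremum, over all horizons, of the row and column sums of $(\Vert A_{ij}\Vert^2)$. Then $\kappa\leq\sqrt d\,\Vert A\Vert$. We will often use Schur's test, by which the matrix $(\Vert A_{ij}\Vert^2)$ has norm at most $\kappa^2$.

We assume that $p$ is positive and continuously differentiable, with score $s_\lambda=\nabla_\lambda\log p(\cdot\mid\lambda)$. We also assume that, in $L^2(p(\cdot\mid\lambda))$ and for all $\lambda$ and $|v|\leq\kappa$,
\begin{equation}\label{link}
\Vert v\cdot s_\lambda\Vert\leq J|v|,\qquad\Big\Vert\frac{p(\cdot\mid\lambda-v)}{p(\cdot\mid\lambda)}-1+v\cdot s_\lambda\Big\Vert\leq M|v|^2.
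\end{equation}
Recall that $\psi(x)=e^x-1-x$.

\begin{prop}\label{pglm}
Model (\ref{glm}) satisfies the bounds in {\bf A1}--{\bf A3} with
$$\Lambda=e^{(J+M\kappa)^2\kappa^2/2},\qquad b_m=(J+M\sqrt d\,\kappa)\Vert A_m\Vert,\qquad\gamma=J\Vert A\Vert+M\kappa^2.$$
Hence {\bf S2} holds if $\gamma\Lambda<1$. For the logistic model (\ref{logit}), one can take $J=1$, $M=\psi(\kappa)/\kappa^2$ and $\Lambda=e^{\kappa^2/2}$. In this case {\bf S2} holds if
$$e^{\kappa^2/2}\big(\Vert A\Vert+\psi(\kappa)\big)<1,$$
and in particular if $\Vert A\Vert\leq0.6$.
\end{prop}

\paragraph{Notes}
\begin{enumerate}
\item The multinomial logistic link satisfies (\ref{link}) because its sufficient statistic is bounded. So does every choice model in which the response is a function of $\lambda+\varepsilon$, with $\varepsilon$ standard Gaussian. There the likelihood ratio is a conditional expectation of $\exp(-v\cdot\varepsilon-|v|^2/2)$, which gives $J=M=1$ for $\kappa\leq1$.
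\item Consider the recursion $\lambda_t=\sum_mB_m\lambda_{t-m}+\sum_mC_m\chi(Y_{t-m})+\Gamma X_t$ with finitely many lags. Suppose that $I-B(z)$ is invertible on the closed unit disc and $\E\log_+|X_0|<\infty$. It then has the form (\ref{glm}), with a filtered covariate and $A(z)=(I-B(z))^{-1}C(z)$.
\item With the usual coding $Y\in\{0,1\}$ and the link $(1+e^{-\lambda})^{-1}$, the coefficients are four times larger. The bound $0.6$ becomes $2.4$.
\end{enumerate}

\paragraph{Proof of Proposition \ref{pglm}}
Take $q_i^j=p(\cdot\mid\lambda_i-A_{ij}\chi(y_j))$. By (\ref{link}),
$$Q_i(c,y)^{1/2}\leq J\Big|\sum_jA_{ij}\chi(y_j)c_j\Big|+M\sum_j\Vert A_{ij}\Vert^2|c_j|.$$
Schur's test gives $\gamma$, and the choice $c=\delta_j$ gives $\Lambda$. For the single lag $m$, the row and column sums of $(\Vert A_{ij}\Vert^2)$ are at most $\min(\kappa^2,d\Vert A_m\Vert^2)$. This gives $b_m$.

In the logistic case, put
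$$\mu_i=\tanh\lambda_i,\qquad\sigma_i=1/\cosh\lambda_i,\qquad\xi_i=(Y_i-\mu_i)/\sigma_i=Y_ie^{-Y_i\lambda_i}.$$
Given $\F_{i-}$, the variable $\xi_i$ is centered with variance one. A direct computation gives $w_{ij}=-\xi_i\,\omega(\lambda_i,A_{ij}Y_j)$, where $\omega(\lambda,v)=\sinh v/\cosh(\lambda-v)$. We have
$$\partial_v\omega=\frac{\cosh\lambda}{\cosh^2(\lambda-v)},\qquad|\partial_v^2\omega|=\frac{\cosh\lambda}{\cosh(\lambda-v)}\cdot\frac{2|\sinh(\lambda-v)|}{\cosh^2(\lambda-v)}\leq e^{|v|}.$$
Therefore
\begin{equation}\label{taylor}
w_{ij}=-\xi_i\left(\sigma_iA_{ij}Y_j+\rho_{ij}\right),\qquad|\rho_{ij}|\leq\psi(|A_{ij}|)\leq A_{ij}^2\psi(\kappa)/\kappa^2,
\end{equation}
where $\rho_{ij}$ is $\F_{i-}$-measurable. The same expansion gives the values of $J$ and $M$. Moreover $1+Q_i(\delta_j,y)\leq\cosh^2A_{ij}\leq e^{A_{ij}^2}$, which gives $\Lambda$. Finally $\kappa\leq\Vert A\Vert$, and $e^{0.18}(e^{0.6}-1)<0.99$. $\square$

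\subsection{Logistic autoregressions and their skeleton}

Consider (\ref{logit}) on the times $1,\ldots,n$, so that $\lambda=\A Y+x$ for a deterministic vector $x$. Let $K\leq\infty$ be the smallest constant such that
\begin{equation}\label{defK}
\Var f\leq K^2\sum_j\E(f-f^j)^2
\end{equation}
for all $n$, $x$, $f$ and $(f^j)$. Define also
\begin{equation}\label{defS}
S=\sup_n\,\sup_D\big\Vert(I-D\A D)^{-1}\big\Vert\in[1,\infty],
\end{equation}
where $D$ ranges over the diagonal matrices with entries in $[0,1]$.

The constant $S$ describes the skeleton $\mu=\tanh(\A\mu+x)$. The Jacobian of $x\mapsto\mu$ is $\mathcal J=D(I-D\A D)^{-1}D$ with $D_i^2=1-\mu_i^2$, and every positive $D$ occurs for some $x$. Also $(I-D\A D)^{-1}=I+D\A D+D\A\mathcal J\A D$. Thus $S<\infty$ exactly when the skeleton is a Lipschitz function of its input in $\ell^2$, uniformly in $n$.

\begin{theo}\label{exact}
For every $N$ and every model (\ref{logit}) with $0<\kappa\leq1$,
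$$\frac1S-3(1+\Vert A\Vert)\kappa\ \leq\ \frac1K\ \leq\ \frac1S+7(1+\Vert A\Vert)\sqrt\kappa.$$
If the left side $\delta$ is positive, then {\bf S2} holds with $\Lambda=e^{\kappa^2/2}$, $b_m=2\Vert A_m\Vert$ and $R=1/\delta$.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item Along any sequence of networks with $\Vert A\Vert$ bounded and $\kappa\to0$, the constant $K$ is bounded for large indices if and only if $S$ is. In that case $K-S\to0$.

\item Suppose that there is one lag and that $A_1$ is symmetric. The Neumann series and the choice $D=I$ give $1/S=(1-\Vert A_1\Vert)_+$. So the threshold is exactly $\Vert A_1\Vert=1$ as $\kappa\to0$, whatever the signs of the entries.

\item Let $w$ be the maximum over $|z|=1$ of the largest eigenvalue of $(A(z)+A(z)^*)/2$. It is nonnegative because $A(0)=0$. Since $\langle v,D\A Dv\rangle\leq w|v|^2$, we have $1/S\geq1-w$. This is the circle criterion of \citet{Zames}, and it allows strong negative feedback.

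For instance, take $N=1$ and $A_m=-\theta m^{-\alpha}/\zeta(\alpha)$, with $\theta>0$ and $\alpha>1$. Then $\Vert A\Vert=\theta$ and $\kappa^2\leq\theta^2/\zeta(\alpha)$. A cosine series with convex coefficients decreasing to zero is nonnegative, which gives $w\leq\theta/\zeta(\alpha)$. So for every $\theta$, Theorem \ref{stat} applies when $\alpha$ is close to $1$. Yet the variations are of order $m^{1-\alpha}$, far from square summable, and Dobrushin's coefficient is close to $\theta$.
\end{enumerate}

\paragraph{Proof of Theorem \ref{exact}}
We keep the notation of the previous proof. We will use
\begin{equation}\label{identity}
|\xi_i|=Y_i\xi_i=\sigma_i-\mu_i\xi_i,\qquad|\sigma_i\xi_i|\leq2.
\end{equation}
For a random vector $U$ indexed by the sites, we write $\Vert U\Vert^2=\sum_i\E U_i^2$.

\begin{enumerate}
\item \emph{Stability of the skeleton is sufficient.} Every $g\in\Hi$ can be written as $g=\sum_j\xi_j\phi_j$, where $\phi_j$ is $\F_{j-}$-measurable and $\Vert\phi\Vert=\Vert g\Vert$. Let $\sigma$ be the random diagonal matrix with entries $\sigma_i$. By Lemma \ref{key}, (\ref{taylor}) and (\ref{identity}),
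$$(g+\W g)_i=\xi_i\Big[\big((I-\sigma\A\sigma)\phi\big)_i+U_i-U_i'-U_i''\Big],$$
where
$$U_i=\sigma_i\sum_jA_{ij}\mu_jg_j,\qquad U_i'=\sigma_i\sum_jA_{ij}Y_jg_j(L_{j,i-}-1),\qquad U_i''=\sum_j\rho_{ij}g_jL_{j,i-}.$$
The variables $\mu_jg_j\in\Hi_j$ are orthogonal, so $\Vert U\Vert^2\leq\sum_{i,j}A_{ij}^2\E g_j^2\leq\kappa^2\Vert g\Vert^2$.

As in Lemma \ref{key}, replacing $L_{j,i-}$ by $L_j$ can only increase $\Vert U'\Vert$ and $\Vert U''\Vert$. Since $\E((L_j-1)^2\mid\F_j)\leq\Lambda^2-1$, the bound on $\A$ and Schur's test give
$$\Vert U'\Vert\leq\Vert A\Vert\sqrt{\Lambda^2-1}\,\Vert g\Vert,\qquad\Vert U''\Vert\leq\Lambda\psi(\kappa)\Vert g\Vert.$$
For every outcome, $|(I-\sigma\A\sigma)\phi|\geq|\phi|/S$. Hence
$$\Vert g+\W g\Vert\geq\Big(\frac1S-\varepsilon\Big)\Vert g\Vert,\qquad\varepsilon=\kappa+\Vert A\Vert\sqrt{e^{\kappa^2}-1}+e^{\kappa^2/2}\psi(\kappa).$$
For $\kappa\leq1$, we have $\varepsilon+\kappa^2/2\leq3(1+\Vert A\Vert)\kappa$. Fixing the first values only changes $x$ and $n$. So {\bf A3'} holds with $R=1/\delta$ when $\delta>0$, and Proposition \ref{pglm} supplies {\bf A1} and {\bf A2}. In that case point 1 of Theorem \ref{general} gives $1/K\geq e^{-\kappa^2/2}(1/S-\varepsilon)\geq\delta$. The bound $1/K\geq\delta$ is trivial otherwise.

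\item \emph{Stability of the skeleton is necessary.} We may assume $K\leq\kappa^{-1/2}$, since otherwise $1/K\leq\sqrt\kappa$. Fix $D$ with entries in $(0,1]$. Choose $x$ recursively in time so that $1/\cosh(\E\lambda_i)=D_i$ for all $i$.

We use (\ref{defK}) with $f^j$ equal to the average of $f$ over $y_j$ under $q_j$, the other coordinates being fixed. Then $f-f^j=\sigma_j\xi_j\nabla_jf$, where $\nabla_jf$ is half the difference between the values of $f$ at $y_j=1$ and $y_j=-1$. For $f=\lambda_i$, this gives $\Var\lambda_i\leq K^2\kappa^2$. Since $1/\cosh$ is $\frac12$-Lipschitz,
\begin{equation}\label{close}
\E(\sigma_i-D_i)^2\leq K^2\kappa^2/4.
\end{equation}

Now take $f=\sum_iv_i\xi_i$ for a deterministic unit vector $v$, so that $\Var f=1$. We have $\nabla_j\xi_j=1/\sigma_j$. For $i\neq j$, the formula $\xi_i=Y_ie^{-Y_i\lambda_i}$ gives
$$\nabla_j\xi_i=-|\xi_i|\,e^{Y_iY_jA_{ij}}\sinh A_{ij}=-|\xi_i|(A_{ij}+\eta_{ij}),\qquad|\eta_{ij}|\leq\tfrac12\psi(2|A_{ij}|).$$
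Using (\ref{identity}), we obtain
\begin{align*}
f-f^j={}&\xi_j\big((I-D\A^\top D)v\big)_j-\xi_j(\sigma_j-D_j)(\A^\top Dv)_j\\
&-\sigma_j\xi_j\Big[\big(\A^\top(\sigma-D)v\big)_j-\sum_iA_{ij}v_i\mu_i\xi_i+\sum_i\eta_{ij}v_i|\xi_i|\Big].
\end{align*}
View each term as a random vector indexed by $j$. The first has norm $|(I-D\A^\top D)v|$. By (\ref{close}), the second has norm at most $K\kappa\Vert A\Vert/2$, and so does the first term in the bracket. The other two terms in the bracket have norms at most $\kappa$, by orthogonality, and $\psi(2\kappa)/2$, by Schur's test. Since $|\sigma_j\xi_j|\leq2$, inequality (\ref{defK}) yields
$$\frac1K\leq\big|(I-D\A^\top D)v\big|+\frac32K\kappa\Vert A\Vert+2\kappa+\psi(2\kappa).$$
The infimum of the first term over $n$, $D$ and $v$ is $1/S$. We conclude with $K\kappa\leq\sqrt\kappa$ and $\psi(2\kappa)\leq5\kappa^2$. $\square$
\end{enumerate}

\subsection{A stable skeleton with an unstable chain}

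Since $S\leq(1-\Vert A\Vert)^{-1}$ when $\Vert A\Vert<1$, one might expect this last condition to suffice for every $\kappa$. It does not.

\begin{prop}\label{counter}
There are models (\ref{logit}) with one lag, dimension $2N$ and $\Vert A\Vert\leq0.96$ for which $K\to\infty$ as $N\to\infty$.
\end{prop}

\paragraph{Proof of Proposition \ref{counter}}
Split the units into two groups $U$ and $V$ of size $N$, with averages $\overline U_t$ and $\overline V_t$. Put $a=0.96$, $c_1=0.915$ and $c_2=0.29$. Let the predictor of $U_{t+1,k}$ be $c_1\overline U_t+c_2\overline V_t$, and that of $V_{t+1,k}$ be $a(U_{t,k}-\overline U_t)$. The two parts act on orthogonal subspaces and $c_1^2+c_2^2\leq a^2$, so $\Vert A\Vert\leq a$.

Let $x$ equal $\theta>0$ on the first group at time $1$, and $0$ elsewhere. The derivative of $\E\overline U_n$ in $\theta$ is the covariance of $\overline U_n$ with $\sum_kU_{1,k}$. These variables have variances at most $K^2/N$ and $N$. By symmetry, $\E\overline U_n=0$ at $\theta=0$. Hence $|\E\overline U_n|\leq K\theta$.

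As $N\to\infty$, the law of large numbers shows that $(\overline U_t,\overline V_t)$ tends in probability to $(u_t,v_t)$. Here $u_1=\tanh\theta$, $v_1=0$, $u_{t+1}=\tanh(c_1u_t+c_2v_t)$ and
$$v_{t+1}=\frac{1+u_t}2\tanh\big(a(1-u_t)\big)-\frac{1-u_t}2\tanh\big(a(1+u_t)\big).$$
The linearization at the origin is $(u,v)\mapsto(c_1u+c_2v,gu)$, where $g=\tanh a-a/\cosh^2a>0.31$. Since $c_1+c_2g>1$, its Perron eigenvalue exceeds $1$. So the derivative of $u_n$ at $\theta=0$ is unbounded in $n$. If $K$ were at most $C$ along a subsequence, we would have $|u_n|\leq C\theta$ for all $n$ and $\theta$, a contradiction. $\square$

\section{Dependence properties}\label{s5}

Let $\rho(n\mid X)$ be the maximal correlation between $(Y_t)_{t\leq0}$ and $(Y_t)_{t\geq n}$ given $X$. Let $\beta_X$ and $\beta_V$ be the absolute regularity coefficients of $X$ and of $V=(Y,X)$.

\begin{theo}\label{dep}
Assume {\bf S1} and {\bf S2}.
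\begin{enumerate}
\item Almost surely, $\rho(n\mid X)\leq\sum_{m\geq n}b_m^*$. The variance and concentration bounds of Theorem \ref{general} hold given $X$.
\item Suppose that the kernels depend on $X_t^-$ only through $X_t$. Then
$$\beta_V(2n)\leq\beta_X(n)+2\varphi_n,\qquad\varphi_n=\pi\sqrt N\sum_{t\geq n}\sum_{s=1}^tb^*_{t-s}\,\E e_{s-1}(X_0^-).$$
\end{enumerate}
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item In model (\ref{glm}), if $\Vert A_m\Vert=O(m^{-\alpha})$, then $\rho(n\mid X)=O(n^{1-\alpha})$ for every $\alpha>1$, uniformly in $N$. The bounds of \citet{Tr20,Tr23} need $\alpha>2$ and a fixed dimension, but no condition on the size of the coefficients.
\item In the same model, $e_m\leq J\sqrt N\sum_{l>m}\Vert A_l\Vert$. Under geometric decay, $\varphi_n=O(N\varrho^n)$ for some $\varrho<1$. The proof shows that the initial values are then forgotten in total variation after $O(\log N)$ steps.
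\end{enumerate}

\paragraph{Proof of Theorem \ref{dep}}
The first point follows from Theorem \ref{general} by letting the starting time tend to $-\infty$, since cylinder functions are dense in $L^2(\nu_X)$.

For the second, let $Y'$ be the chain started after time $n$ from a fixed past, independently of $Y$ given $X$. The indicator of a cylinder satisfies $G_t\leq\sqrt N$. By (\ref{forget}), replacing $(Y_t)_{t\geq2n}$ with $(Y'_t)_{t\geq2n}$ changes the joint law of $(V_t)_{t\leq0}$ and $(V_t)_{t\geq2n}$ by at most $\varphi_n$ in total variation. The same bound holds for the product of the marginals. After the replacement, the two blocks are obtained from $(X_t)_{t\leq0}$ and $(X_t)_{t\geq n}$ by independent randomizations. Their coefficient of absolute regularity is thus at most $\beta_X(n)$. $\square$

\section{Perspectives in statistics}\label{s6}

\begin{enumerate}
\item By Theorem \ref{dep} and a union bound, for a fixed lag $m$ the $N^2$ empirical moments $n^{-1}\sum_tY_{t,k}Y_{t-m,l}$ are all within $O_\P(\sqrt{\log N/n})$ of their means given $X$, provided that $\log N=O(n)$. This is the deviation bound needed to study penalized estimators, as \citet{BM} do for Gaussian autoregressions.

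\item Consider two models (\ref{glm}) with the same link and covariates, the first of which satisfies {\bf S2}. We have $h(p(\cdot\mid\lambda),p(\cdot\mid\lambda'))\leq J|\lambda-\lambda'|/2$. Theorem \ref{stat} and the spectral representation of $\chi(\overline Y)$ then give
$$\E W_n\leq\frac{\pi J}2\Big(\sum_mb_m^*\Big)\Vert A-\overline A\Vert.$$
An estimate of the transfer function in operator norm therefore gives an estimate of the whole process, uniformly in the dimension and the horizon.

\item Several problems remain open. We have not determined the critical norm between $0.6$ and $0.96$. Theorem \ref{exact} is informative only for small $\kappa$, so it does not describe units that depend strongly on their own last value. Finally, the covariates are strictly exogenous, and feedback is covered only when the variables concerned are included among the $N$ series.
\end{enumerate}

\section{Appendix}

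The next result is a uniform form of Wiener's lemma for matrices. Such results are due to \citet{Jaf} and \citet{Sj}, whose commutator argument we follow.

\begin{lem}\label{wiener}
Let $P_1,\ldots,P_n$ be orthogonal projections with sum $I$ on a Hilbert space. Let $T$ satisfy $P_sTP_t=0$ for $s\geq t$ and $\Vert P_sTP_t\Vert\leq\beta_{t-s}$ for $s<t$, where $(\beta_m)_{m\geq1}$ is summable. If $\Vert(I+T)^{-1}\Vert\leq R$, then
$$\Vert P_s(I+T)^{-1}P_t\Vert\leq r_{t-s},\qquad s\leq t,$$
for a summable sequence $(r_m)_{m\geq0}$ depending only on $R$ and $(\beta_m)$. If $\beta_m$ is $O(m^{-\alpha})$ with $\alpha>1$, or decays geometrically, the same is true of $r_m$.
\end{lem}

\paragraph{Proof of Lemma \ref{wiener}}
Choose $\ell$ so large that $\varepsilon_m=\beta_m\min(1,m/\ell)$ satisfies $R\sum_m\varepsilon_m\leq1/3$. For $u\in\Z$, put $\omega_s^u=e^{-|s-u|/\ell}$ and $\Omega_u=\sum_s\omega_s^uP_s$. Let $g=P_tg$ be a unit vector, $v=(I+T)^{-1}g$ and $a_u=\Vert\Omega_uv\Vert$. We have
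$$(I+T)\Omega_uv=\Omega_ug+\sum_{m\geq1}\sum_s(\omega_{s+m}^u-\omega_s^u)P_sTP_{s+m}v.$$
Moreover $|\omega_{s+m}^u-\omega_s^u|\leq\min(1,m/\ell)(\omega_{s+m}^u+\omega_{s+m}^{u+m})$. For fixed $m$, the terms of the inner sum are orthogonal. Hence
$$a_u\leq R\Big(e^{-|t-u|/\ell}+\sum_m\varepsilon_m(a_u+a_{u+m})\Big).$$
Set $p_m=3R\varepsilon_m/2$, so that $\sum_mp_m\leq1/2$. Then
$$a_u\leq\tfrac32Re^{-|t-u|/\ell}+\sum_mp_ma_{u+m}.$$
The $a_u$ are bounded, so this inequality can be iterated. Since $\Vert P_sv\Vert\leq a_s$, the claim holds with
$$r_k=\tfrac32R\sum_{m\geq0}\Big(\sum_{l\geq0}p_m^{*l}\Big)e^{-|k-m|/\ell},$$
which is summable.

If $p_m=O(m^{-\alpha})$, then $p_m^{*l}\leq l2^{1-l}\max_{k\geq m/l}p_k\leq Cl^{1+\alpha}2^{-l}m^{-\alpha}$ for $l\geq1$. This gives $r_k=O(k^{-\alpha})$. If $p_m$ decays geometrically, then $\sum_mp_mz^m<1$ for some $z>1$, and $r_k$ decays geometrically. $\square$

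\end{document}
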